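\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rKt}{\mathsf{rKt}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\comp}{\mathsf{Compress}}
\newcommand{\inv}{\mathsf{Invert}}

\title{An Elementary Proof of the Efficient Coding Theorem\\ in Time-Bounded Kolmogorov Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coding theorem turns a sampler that produces a string $x$ with probability $\delta$ into a short description of $x$. For polynomial-time samplers of $n$-bit strings, Lu, Oliveira, and Zimand \cite{LOZ22} proved that $\rKt(x)\le 2\log(1/\delta)+O(\log n+\log^2\log(1/\delta))$, and that a description achieving this bound can be found in probabilistic polynomial time. Their proof imports an explicit lossless conductor, which in turn rests on constructions of randomness extractors. We prove the same theorem from first principles.

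\medskip\noindent\textbf{$\bullet$ A direct construction.} The conductor is replaced by a single sum of vectors $b\cdot(1,a,a^2,\dots)$, whose coefficients $a,b$ are read off a Parvaresh--Vardy encoding.

\medskip\noindent\textbf{$\bullet$ An analysis by counting.} The sum is analysed with one interpolation argument, one eigenvalue computation, and one induction. No extractors, conductors, or notions of entropy are needed. The only result we quote is that binary finite fields can be constructed efficiently.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Background}

By the coding theorem of Kolmogorov complexity, a string that some algorithm generates with probability $\delta$ has a description of about $\log(1/\delta)$ bits. The theorem does not bound the time needed to find this description, or to decode it. A convenient measure for studying these costs is $\rKt$ complexity \cite{Oli19}, which charges a randomized program for its length plus the logarithm of its running time.

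Lu and Oliveira \cite{LO21} proved that $\rKt(x)=O(\log(1/\delta)+\log n)$ when the sampler runs in polynomial time. Ordinary hashing, as in \cite{BFL01}, gives the leading constant $3$: one pays $\log(1/\delta)$ for the hash value, again for the name of the hash function, and a third time for sampling until $x$ appears. Lu, Oliveira, and Zimand \cite{LOZ22} lowered the constant to $2$. They also showed, under a cryptographic assumption, that $2$ is best possible if the description must be found efficiently.

The difficulty in their upper bound lies in an explicit bipartite graph. They obtain it by composing the condenser of Guruswami, Umans, and Vadhan \cite{GUV09} with a lossless conductor of Bauwens and Zimand \cite{BZ19}, both quoted without proof. The conductor is assembled from repeated applications of the extractor of \cite{GUV09}. That extractor is itself built by a recursion involving condensers, block sources, and the leftover hash lemma. The short proof by Bauwens \cite{Bau18} of a related compression theorem, which has no bound on the decoding time, also takes an explicit extractor as given.

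\subsection{Results}

We give a self-contained proof of \cite[Theorem 1]{LOZ22}, with the same parameters.

\begin{theorem}[Efficient coding theorem for $\rKt$]\label{thm:main}
Let $A$ be a polynomial-time sampler, and let $x\in\zo^n$ satisfy $\Prob[A(1^n)=x]\ge\delta>0$. Then
\[
\rKt(x)\;\le\;2\log(1/\delta)+O\!\left(\log n+\log^2\log(1/\delta)\right),
\]
with an implied constant that depends only on $A$. Furthermore, a randomized algorithm that receives $x$, $\delta$, and the code of $A$ finds a probabilistic representation of $x$ certifying this bound, in time $\poly(n,|A|)$ and with probability at least $0.99$.
\end{theorem}

The proof goes through a compression scheme that works for every error $\eps$ (Theorem~\ref{thm:invert}), with the same overhead as the one in \cite{LOZ22}. The conditional lower bounds and the results on $\mathsf{pK}^t$ in that paper are separate from Theorem~\ref{thm:main}, and we do not revisit them.

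\subsection{Techniques}

\noindent\textbf{The property that decoding needs.} Let $k\approx\log(1/\delta)$. As in \cite{LOZ22}, the decoder draws $2^k$ samples and must recognise $x$ among them from a random fingerprint $F(x,\rho)$ of about $k$ bits. The obstacle is the set $T$ of fingerprints that are shared by many samples. This set is small, so it suffices to know that, for every small set $T$, not many more than $|T|$ strings have a noticeable chance of being fingerprinted into $T$.

\medskip\noindent\textbf{A walk with shrinking moves.} After a preliminary shortening of $x$, our fingerprint is the endpoint of a walk in a vector space over $\F_q$ with about $2^k$ points. A move of size $d$ is specified by $2d$ field elements, which we obtain by evaluating polynomials derived from $x$ at one random point. Each move is about $2/3$ the size of the one before, so there are only $O(\log k)$ moves.

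We analyse the walk backwards from $T$. Consider the positions from which a \emph{truly random} last move, of size $d$, has a non-negligible chance of entering $T$. By expansion, they form a set $T'$ that is smaller than $T$ by a factor $q^d$. From every other position, the move specified by $x$ is likely to avoid $T$, unless $x$ is one of at most $q^{2d}|T|$ exceptions. Now repeat the argument with $T'$ and the previous move, of size $3d/2$. The bound on the number of new exceptions does not grow, because $q^{3d}|T'|\le q^{2d}|T|$. When we reach the first move, the set of positions to be avoided is empty.

\medskip\noindent\textbf{Relation to earlier work.} The decoder in Section~\ref{sec:coding} is a streamlined form of the pruning procedure of \cite{BZ19,LOZ22}. Lemma~\ref{lem:pv} and its proof are a minor variant of the analysis of Parvaresh--Vardy codes \cite{PV05} in \cite{GUV09}, from which we also take the formulation in terms of lists. Lemma~\ref{lem:mix} is the standard spectral estimate for the Cayley graph of a small-bias set \cite{AGHP92,AR94}.

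The walk also has precedents. Expander steps are used in \cite{GW97} to repair an entropy deficiency, and \cite{GUV09} combine their condenser with an expander walk to extract a constant fraction of the entropy with constant error. Closest in spirit, Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ23} condense a Chor--Goldreich source by letting it steer a walk on a lossless expander. Blocks of geometrically decreasing length appear in \cite{SZ99}, and imperfect blocks serve as seeds in \cite{BCDT19,GLZ24}. What is new here, to the best of our knowledge, is the map \eqref{eq:walk} with its analysis in Lemma~\ref{lem:walk}. It replaces both the extractor and the conductor built from it.

\section{Preliminaries}

Logarithms are in base $2$, random choices from finite sets are uniform, and logarithms inside $O(\cdot)$ are read as being at least $1$.

\medskip\noindent\textbf{Probabilistic representations.} Fix a standard time-optimal universal machine. A \emph{probabilistic representation} of $x$ is a randomized program $p$ that, on empty input, prints $x$ with probability at least $2/3$. Let $t_p$ be its maximum running time over all random choices. Then $p$ \emph{certifies} any bound that is at least $|p|+\log t_p$, and $\rKt(x)$ is the least bound certified by a probabilistic representation of $x$. A \emph{polynomial-time sampler} is a randomized algorithm $A$ such that $A(1^n)$ always outputs an $n$-bit string within $\poly(n)$ steps.

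\medskip\noindent\textbf{Finite fields.} An irreducible polynomial of degree $n$ over $\F_2$ can be found deterministically in time $\poly(n)$ \cite{Sho90}. This gives a canonical representation $\F_{2^n}=\F_2(\theta)$ with polynomial-time arithmetic. We identify $\zo^n$ with $\F_{2^n}$, and write $[x]\in\F_2[Y]$ for the polynomial of degree less than $n$ whose coefficients are the bits of $x$. Thus $[x](\theta)=x$. All our fields are viewed inside one algebraic closure of $\F_2$, so $[x]$ can be evaluated at a point of any of them.

\medskip\noindent\textbf{Lists.} For a function $F(x,\rho)$ of a string $x$ and a seed $\rho$, and a set $T$ of outputs, define
\[
\List_F(T,\eps)=\Big\{x \;:\; \Prob_\rho[F(x,\rho)\in T]>\eps\Big\}.
\]

\noindent\textbf{Parameters.} Below, $2\le k\le n$ are integers, $\eps\in\{1/2,1/4,1/8,\dots\}$, and
\[
\alpha=\log n+\log k\cdot\log(k/\eps).
\]
Algorithms receive $n,k,\eps$ as additional inputs. We call them \emph{efficient} if they run in time $\poly(n,\log(1/\eps))$.

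\section{The Efficient Coding Theorem for \texorpdfstring{$\rKt$}{rKt}}\label{sec:coding}

In this section we derive Theorem~\ref{thm:main} from the following statement, which is proved in Section~\ref{sec:construction}.

\begin{theorem}[Fingerprints with short lists]\label{thm:lists}
There are powers of two $C,D\le 2^{O(\alpha)}$ and a function $F\colon\zo^n\times\{1,\dots,D\}\to\zo^{k+O(\alpha)}$, all efficiently computable, such that every set $T$ of outputs with $C|T|<2^k$ satisfies
\[
|\List_F(T,2\eps)|\le C|T|.
\]
\end{theorem}

Together with a short checksum, such a fingerprint identifies $x$ within any set of $2^k$ strings.

\begin{theorem}\label{thm:invert}
There are an efficient randomized algorithm $\comp$, with output length $k+O(\alpha)$, and a deterministic algorithm $\inv$ such that, whenever $x\in S\subseteq\zo^n$ and $|S|\le2^k$,
\[
\Prob\big[\inv(S,\comp(x))=x\big]\ge1-3\eps .
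\]
On every set $S$ of size at most $2^k$, the algorithm $\inv$ halts within $2^{k+O(\alpha)}$ steps.
\end{theorem}

\begin{proof}
Let $L=2CD$, and let $Q$ be the least power of two with $Q\ge nL/\eps$. The algorithm $\comp$ picks a seed $\rho$ and an independent point $\beta\in\F_Q$, and outputs
\[
z=F(x,\rho),\qquad \beta,\qquad [x](\beta).
\]
Since $\log Q=O(\alpha)$, this takes $k+O(\alpha)$ bits.

Call a string $x'$ a \emph{neighbor} of an output $z'$ if $F(x',\rho')=z'$ for some $\rho'$. Starting with $S_0=S$, the algorithm $\inv$ computes, for $j=0,1,\dots,k+1$,
\[
T_j=\{z' : z'\text{ has more than $L$ neighbors in }S_j\},\qquad
S_{j+1}=S_j\cap\List_F(T_j,2\eps).
\]
Counting pairs gives $L|T_j|\le D|S_j|$, so $C|T_j|\le|S_j|/2<2^k$. By Theorem~\ref{thm:lists}, $|S_{j+1}|\le|S_j|/2$. Hence $S_{k+1}$ and $T_{k+1}$ are empty. The algorithm takes the first $j$ with $z\notin T_j$. Its \emph{candidates} are the neighbors of $z$ in $S_j$, of which there are at most $L$. It outputs the first candidate $x'$ with $[x'](\beta)=[x](\beta)$, if there is one.

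For correctness, let $j^*$ be the last index with $x\in S_{j^*}$. The sets $S_j$ and $T_j$ do not depend on $\rho$ or $\beta$, and $x\notin\List_F(T_{j^*},2\eps)$. So with probability at least $1-2\eps$ we have $z\notin T_{j^*}$. In that case the chosen index $j$ is at most $j^*$, and $x$ is a candidate. The set of candidates does not depend on $\beta$, and for $x'\ne x$ the polynomials $[x']$ and $[x]$ agree at fewer than $n$ points. The probability that some wrong candidate passes the test is therefore at most $Ln/Q\le\eps$.

For the running time, tabulate the at most $2^kD$ triples $(x',\rho',F(x',\rho'))$ with $x'\in S$. Each $T_j$ is found by sorting the table by output and scanning it. Each $S_{j+1}$ is then found by sorting it by $x'$ and scanning again. With merge sort, the total is $2^kD\cdot\poly(n,\log(1/\eps))=2^{k+O(\alpha)}$ Turing machine steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
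Let $k=\lceil\log(1/\delta)\rceil+3$ and $\eps=2^{-11}$, so that $\alpha=O(\log n+\log^2\log(1/\delta))$. If $k>n$, the program that prints $x$ verbatim certifies the bound. Otherwise, compute $c=\comp(x)$ and output the following program $p$, which contains $n$, $k$, $c$, and the code of $A$:
\begin{quote}
Run $A(1^n)$ independently $2^k$ times, let $S$ be the set of results, and print $\inv(S,c)$.
\end{quote}
Producing $p$ takes time $\poly(n,|A|)$. Both $|p|$ and $\log t_p$ are at most $k+O(\alpha)$, with constants depending only on $A$.

The probability that $x\notin S$ is at most $(1-\delta)^{2^k}\le e^{-8}<\eps$. Since $S$ and $c$ are independent, Theorem~\ref{thm:invert} shows that $p$ fails to print $x$ with probability at most $4\eps$ over both of them. By Markov's inequality, the probability over $c$ that $p$ has failure probability above $1/3$ is at most $12\eps<0.01$. For all other $c$, the program $p$ is a probabilistic representation of $x$ with $|p|+\log t_p\le2k+O(\alpha)$.
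\end{proof}

\section{Constructing the Fingerprint}\label{sec:construction}

It remains to prove Theorem~\ref{thm:lists}. Throughout, $q$ is a power of two.

\subsection{Two Useful Lemmas}

The first lemma concerns the instructions that a string gives to the walk. For integers $N,\ell\ge1$ and $h\ge2$, define $\Gamma_\ell\colon\zo^N\times\F_q\to\F_q^\ell$ by
\[
\Gamma_\ell(x,y)=\Big([x](y),\;[x^h](y),\;[x^{h^2}](y),\;\dots,\;[x^{h^{\ell-1}}](y)\Big),
\]
where the powers of $x$ are taken in $\F_{2^N}=\F_2(\theta)$. By repeated squaring, $\Gamma_\ell$ can be computed in time $\poly(N,\ell,\log h,\log q)$.

\begin{lemma}[After \cite{GUV09}]\label{lem:pv}
If $B\subseteq\F_q^\ell$, $|B|<h^\ell$, and $\eta\ge Nh\ell/q$, then $|\List_{\Gamma_\ell}(B,\eta)|\le|B|$.
\end{lemma}

\begin{proof}
Write each integer $0\le e\le|B|$ in base $h$ as $e=\sum_{j<\ell}e_jh^j$. There are coefficients $c_e\in\F_q$, not all zero, such that
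\[
P(Z_0,\dots,Z_{\ell-1})=\sum_{e=0}^{|B|}c_e\,Z_0^{e_0}\cdots Z_{\ell-1}^{e_{\ell-1}}
\]
vanishes on $B$, since this imposes $|B|$ homogeneous linear conditions on $|B|+1$ unknowns. Let $x\in\List_{\Gamma_\ell}(B,\eta)$. The polynomial $P([x],[x^h],\dots,[x^{h^{\ell-1}}])\in\F_q[Y]$ has degree at most $Nh\ell$ and more than $\eta q\ge Nh\ell$ roots, so it is zero. Substituting $Y=\theta$ gives $\sum_e c_ex^e=0$. A nonzero polynomial of degree at most $|B|$ has at most $|B|$ roots $x$.
\end{proof}

The second lemma concerns the moves. For integers $m,d\ge1$, define $G_d\colon\F_q^{2d}\to\F_q^m$ by
\[
G_d(a_1,b_1,\dots,a_d,b_d)=\sum_{j=1}^d b_j\cdot(1,a_j,a_j^2,\dots,a_j^{m-1}).
\]

\begin{lemma}\label{lem:mix}
Let $\tau>0$, let $T\subseteq\F_q^m$ have density $\mu=|T|/q^m\le\tau/2$, and put $\varphi(z)=\Prob_s[z+G_d(s)\in T]$. Then
\[
|\{z:\varphi(z)\ge\tau\}|\;\le\;4\tau^{-2}(m/q)^{2d}\,|T|.
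\]
\end{lemma}

\begin{proof}
Let $\psi\colon\F_q\to\{\pm1\}$ be a nontrivial additive character. The functions $z\mapsto\psi(\langle w,z\rangle)$, for $w\in\F_q^m$, form an orthogonal eigenbasis of the operator $f\mapsto\Exp_s f(\,\cdot+G_d(s))$. Write $w(a)=\sum_{j<m}w_ja^j$. For $w\neq0$, the eigenvalue is
\[
\Big(\Exp_{a,b}\psi\big(b\cdot w(a)\big)\Big)^d=\Big(\Prob_a[w(a)=0]\Big)^d\in\big[0,(m/q)^d\big].
\]
The function $\mathbf 1_T-\mu$ is orthogonal to the constants, has squared norm at most $|T|$, and is mapped to $\varphi-\mu$. Hence $\sum_z(\varphi(z)-\mu)^2\le(m/q)^{2d}|T|$. Each $z$ with $\varphi(z)\ge\tau$ contributes at least $\tau^2/4$ to this sum.
\end{proof}

\subsection{The Walk}

Fix an input length $N$. Let $u$ be the least power of two with $u\ge2Nk^2/\eps$, and set
\[
q=u^6,\qquad h=u^5,\qquad m=\lceil k/\log q\rceil .
\]
Let $d_1=2$ and $d_{i+1}=\lfloor3d_i/2\rfloor$, and let $r$ be the last index with $d_r\le k$. Since $d_{i+1}\ge4d_i/3$, we have $r\le k$ and $r=O(\log k)$. Define $W\colon\zo^N\times\F_q^r\to\F_q^m$ by
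\begin{equation}\label{eq:walk}
W(x;y_1,\dots,y_r)=\sum_{i=1}^r G_{d_i}\big(\Gamma_{2d_i}(x,y_i)\big).
\end{equation}

\begin{lemma}\label{lem:walk}
If $T\subseteq\F_q^m$ and $q^5|T|<2^k$, then $|\List_W(T,\eps)|\le q^5|T|$.
\end{lemma}

\begin{proof}
Let $T_1=T$. For $i=1,\dots,r$ and $z\in\F_q^m$, define
\[
B_{i,z}=\{s\in\F_q^{2d_i}: z+G_{d_i}(s)\in T_i\},\qquad
T_{i+1}=\{z:|B_{i,z}|\ge h^{2d_i}\}.
\]

\noindent\emph{The sets $T_i$ shrink.} We show by induction that
\begin{equation}\label{eq:invariant}
q^{2d_i}|T_i|\le q^4|T|\qquad\text{for }i=1,\dots,r+1.
\end{equation}
For $i=1$ this is an equality. Assume it for some $i\le r$, and put $d=d_i$ and $\tau=(h/q)^{2d}=u^{-2d}$. Since $q^4|T|<2^k\le q^m$, the density of $T_i$ is at most $q^{-2d}\le\tau/2$. Lemma~\ref{lem:mix} and the inequality $2m\le u$ give
\[
|T_{i+1}|\le4u^{4d}(m/u^6)^{2d}|T_i|\le(2m/u^4)^{2d}|T_i|\le q^{-d}|T_i|.
\]
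As $2d_{i+1}\le3d$, this proves \eqref{eq:invariant} for $i+1$. In particular $T_{r+1}=\emptyset$, because $q^{2d_{r+1}}>2^k>q^4|T|$.

\medskip\noindent\emph{Few strings are exceptional.} Call $x$ \emph{exceptional} if $x\in\List_{\Gamma_{2d_i}}(B_{i,z},\eps/k)$ for some $i\le r$ and some $z\notin T_{i+1}$. For such $i$ and $z$ we have $|B_{i,z}|<h^{2d_i}$ and $Nh\cdot2d_i/q\le2Nk/u\le\eps/k$, so Lemma~\ref{lem:pv} applies. Each $s\in\F_q^{2d_i}$ lies in $B_{i,z}$ for exactly $|T_i|$ values of $z$. By \eqref{eq:invariant}, the number of exceptional strings is therefore at most
\[
\sum_{i=1}^r\sum_{z\in\F_q^m}|B_{i,z}|=\sum_{i=1}^r q^{2d_i}|T_i|\le rq^4|T|\le q^5|T|.
\]

\noindent\emph{All other strings avoid $T$.} Fix a string $x$ that is not exceptional. Let $z_i$ be the sum of the terms numbered $i,\dots,r$ in \eqref{eq:walk}, so that $z_{r+1}=0\notin T_{r+1}$ and $z_1$ is the output. We have $z_i\in T_i$ exactly when $\Gamma_{2d_i}(x,y_i)\in B_{i,z_{i+1}}$. Since $y_i$ is independent of $z_{i+1}$ and $x$ is not exceptional,
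\[
\Prob[\,z_{i+1}\notin T_{i+1}\text{ and }z_i\in T_i\,]\le\eps/k .
\]
If $z_1\in T$, then one of these $r\le k$ events occurs. Hence $x\notin\List_W(T,\eps)$.
\end{proof}

\subsection{Putting the Pieces Together}

Applying $W$ directly to $x$ would cost about $\log n$ seed bits for each move. To pay $\log n$ only once, we first shorten $x$ by one more use of Lemma~\ref{lem:pv}, as is done in \cite{GUV09,LOZ22}.

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Let $q_0$ be the least power of two with $q_0\ge2nk/\eps$. Let $\Gamma^0\colon\zo^n\times\F_{q_0}\to\F_{q_0}^k$ be the map of Lemma~\ref{lem:pv} with input length $n$, field size $q_0$, $h=2$, and $\ell=k$. Regard its output as a string of $N=k\log q_0$ bits, take the walk $W$ for this input length, and define
\[
F(x;y_0,y_1,\dots,y_r)=W\big(\Gamma^0(x,y_0);y_1,\dots,y_r\big),\qquad C=q^5,\qquad D=q_0q^r.
\]

Suppose that $C|T|<2^k$, and let $B=\List_W(T,\eps)$. By Lemma~\ref{lem:walk}, $|B|\le C|T|<2^k$. If $x\notin\List_{\Gamma^0}(B,\eps)$, then $\Gamma^0(x,y_0)$ lies in $B$ with probability at most $\eps$, and whenever it does not, $W$ maps it into $T$ with probability at most $\eps$. Thus $\List_F(T,2\eps)\subseteq\List_{\Gamma^0}(B,\eps)$. By Lemma~\ref{lem:pv}, the latter set has at most $|B|\le C|T|$ elements.

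For the parameters, note that $\log q_0=O(\log(n/\eps))=O(\alpha)$ and $\log q=O(\log(k/\eps)+\log\log q_0)$. Also,
\[
\log k\cdot\log\log q_0\le\log^2k+(\log\log q_0)^2=O(\log^2k+\log q_0)=O(\alpha).
\]
Since $r=O(\log k)$, it follows that $r\log q=O(\alpha)$, so $C,D\le2^{O(\alpha)}$. The output has $m\log q<k+\log q=k+O(\alpha)$ bits. Finally, $N$, $m$, $r$, $d_1,\dots,d_r$, $\log q_0$, and $\log q$ are all at most $\poly(n,\log(1/\eps))$, so $F$ is efficiently computable.
\end{proof}

\section{Concluding Remarks and Open Problems}

The term $\log^2\log(1/\delta)$ in Theorem~\ref{thm:main} has a single source in this proof: each of the $O(\log k)$ moves uses its own evaluation point. The independence of these points is needed only in the last paragraph of the proof of Lemma~\ref{lem:walk}. Can they be generated from $O(\log n)$ random bits in total? By the argument of Section~\ref{sec:coding}, this would give an efficient coding theorem with the bound $2\log(1/\delta)+O(\log n)$.

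\end{document}
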